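\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\mo}{\mathcal O}
\newcommand{\X}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\W}{\mathcal W}
\newcommand{\fX}{\mathfrak X}
\newcommand{\tw}[1]{\langle #1\rangle}
\newcommand{\RG}{\mathbf R\Gamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\DG}{DG}

\begin{document}
\title{Tilting bundles and small modifications\\ of toric Deligne--Mumford stacks}
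\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every complete toric Deligne--Mumford (DM) stack of dimension at most four is isomorphic in codimension one to a projective toric DM stack with a tilting bundle. The same holds in every dimension when the rays of the fan are in general position. There is no condition on the Picard number, the canonical class or the stabilizers. The main tool is a theorem, valid in all dimensions, which carries tilting bundles across toric weighted blow ups of non-negative discrepancy.
\end{abstract}

\section{Introduction}

A vector bundle $T$ on a smooth proper DM stack $\X$ is \emph{tilting} if it generates $D^b(\X)$ and $\Hom^{>0}(T,T)=0$. It then identifies $D^b(\X)$ with the perfect derived category of the finite dimensional algebra $\End(T)$. In toric geometry, generators are well understood. Ohkawa and Uehara \cite{OU} proved that a Frobenius push-forward of the structure sheaf generates the derived category of any two dimensional toric DM stack, and extracted tilting bundles from it in examples. Generation has since been proved for smooth toric varieties of any dimension \cite{FH,HHL}. Generators without higher extensions are much harder to find.

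King \cite{Ki} conjectured that every smooth complete toric variety has a tilting bundle which is a sum of line bundles. This is true for Fano varieties of dimension at most four \cite{Ue,PN}, and for Fano stacks of dimension or Picard number at most two \cite{BHu}. In general it is false \cite{HP1,Ef}, although projective toric orbifolds always have full exceptional collections \cite{Ka}.

The conjecture has been amended in two ways. One is to allow summands of higher rank. Hille and Perling \cite{HP2} construct such tilting bundles on rational surfaces. Bakhtary \cite{Ba} constructs one on the blow up of a smooth projective variety along a smooth center, provided that the variety and the center have one. The question remains open for smooth projective toric threefolds (see the introduction of \cite{Ba}). The other amendment is to consider all the birational models defined by the Cox ring. Ballard et al.\ \cite{B+} glue the derived categories of these models, taken as stacks, and show that the resulting Cox category has a tilting object. This category is in general larger than the derived category of any one model.

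We show that, up to dimension four, a single model suffices once higher rank is allowed, and that no divisor has to be contracted to reach it.

\begin{mainthm}[=Theorem \ref{thm:main}]
Let $\X$ be an $n$-dimensional toric DM stack with stacky fan $(\Delta,\beta)$, where $\Delta$ is complete. Assume that no ray of $\Delta$ lies in the cone spanned by at most $n-3$ other rays. This is automatic if $n\le4$, and it holds if any $n$ rays are linearly independent. Then there is a projective simplicial fan $\Delta^*$ with the same rays as $\Delta$ such that the toric DM stack $\X^*$ associated to $(\Delta^*,\beta)$ has a tilting bundle.
\end{mainthm}

The stacks $\X$ and $\X^*$ have the same graded Cox ring and are isomorphic in codimension one. We call $\X^*$ a \emph{small modification} of $\X$. One cannot ask for a sum of line bundles here, because the surface of \cite{HP1} has no small modification other than itself. We do not prove that $\X$ itself has a tilting bundle, and we cannot remove the assumption on the rays when $n\ge5$. Remarks \ref{rem:five} and \ref{rem:flip} explain why.

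The proof has three steps.
\begin{enumerate}
\item We show that a toric weighted blow up of non-negative discrepancy has a tilting bundle if its base and its center do (Theorem \ref{thm:wall}). The weights are rational, so the blow up need not be a morphism of stacks. The same argument treats fibrations in weighted projective stacks.
\item By minimizing a volume, we find an iterated fibration of this kind, built from some of the rays of $\Delta$, over which all remaining rays have non-negative discrepancy.
\item We insert the remaining rays one at a time, always choosing one of least discrepancy. All discrepancies then stay non-negative, so the first step applies each time.
\end{enumerate}

The closest precedent for the first step is \cite{Ba}. As there, we glue silting objects following \cite{LVY}, and prove local freeness by bounding the result from both sides. In \cite{Ba} one of the bounds comes from Serre duality, and it requires the number of new semiorthogonal components to be limited by the codimension of the center. For weighted blow ups this number is unbounded. We work instead on the Artin stack which contains both models, and obtain the bound from Serre vanishing on its good quotient.

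In \S\ref{sec:toric} we describe toric DM stacks and the two wall crossings that we use. In \S\ref{sec:windows} we compare derived categories across a wall. The first step is carried out in \S\ref{sec:tilting}, and the other two in \S\ref{sec:fans}. We prove the Main Theorem in \S\ref{sec:main}, and give examples in \S\ref{sec:examples}.

\paragraph{Notation}
The ground field is $\C$. We write $D^b$ for the bounded derived category of coherent sheaves, and $D^{\le0}$ for the complexes with no cohomology sheaves in positive degrees. Restrictions, duals and tensor products of complexes are derived. We put $\Hom^d(E,F)=\Hom(E,F[d])$ and $\Hom^{>0}=\bigoplus_{d>0}\Hom^d$. A set of objects \emph{generates} a triangulated category if it lies in no proper thick subcategory.

\section{Toric DM stacks}\label{sec:toric}

\subsection{Definitions}\label{sec:def}

We shall change the fan while keeping the Cox ring fixed, so we allow variables which do not belong to any ray.

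A \emph{toric datum} consists of a finite set $I$, a finitely generated abelian group $A$, and elements $\chi_i\in A$ $(i\in I)$ which span $A\otimes\Q$. We grade $S=\C[z_i\mid i\in I]$ by $\deg z_i=\chi_i$. Thus $G=\Hom(A,\C^*)$ acts on $\C^I$. Put
$$
M=\ker(\Z^I\to A),\qquad V=\Hom(M,\R),
$$
and let $b_i\in V$ be the restriction of the $i$-th coordinate to $M$. The linear relations among the $b_i$ are exactly
\begin{equation}\label{eq:gale}
\sum_{i\in I}\lambda(\chi_i)\,b_i=0,\qquad \lambda\in\Hom(A,\R),
\end{equation}
and a relation determines $\lambda$.

A \emph{fan} is a family $\Sigma$ of subsets of $I$, closed under taking subsets, such that each $v\in V$ has a unique expression
$$
v=\sum_{i\in\sigma}c_ib_i\qquad(\sigma\in\Sigma,\ c_i>0).
$$
In other words, the cones spanned by the members of $\Sigma$ form a complete simplicial fan. We call $h_\Sigma(v)=\sum c_i$ the \emph{height} of $v$. An index $i$ is a \emph{vertex} of $\Sigma$ if $\{i\}\in\Sigma$. Put
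$$
U_\sigma=\{z\in\C^I\mid z_i\ne0\text{ for }i\notin\sigma\},\qquad
U_\Sigma=\bigcup_{\sigma\in\Sigma}U_\sigma,\qquad
\X_\Sigma=[U_\Sigma/G].
$$
This is a smooth proper DM stack of dimension $\dim V$. Its coarse space $Y_\Sigma$ is the toric variety of $\Sigma$, and $U_\Sigma\to Y_\Sigma$ is a good quotient. We call $\Sigma$ \emph{projective} if $Y_\Sigma$ is.

Let $(\Delta,\beta\colon\Z^s\to N)$ be a stacky fan in the sense of \cite{BCS}, with $\Delta$ complete. The group $N$ may have torsion. The Gale dual $\Z^s\to\DG(\beta)$ is a toric datum which depends only on $\beta$. For this datum $V=N\otimes\R$, the $b_i$ are the images of the basis vectors under $\beta$, and $\X_\Delta$ is the toric DM stack of \cite{BCS}; see also \cite[\S2.1]{OU}.

For $\chi\in A$, let $\mo(\chi)$ be the line bundle given by the graded module $S(\chi)$, so that $z_i$ is a section of $\mo(\chi_i)$. These line bundles generate $D^b(\X_\Sigma)$. Indeed, a coherent sheaf comes from a finitely generated graded $S$-module, which has a finite resolution by direct summands of graded free modules.

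If $V=0$, then $\X_\Sigma$ is the classifying stack of a finite abelian group. The sum of all its characters is a tilting bundle.

\subsection{Weighted blow ups and fibrations}\label{sec:walls}

A family of at least two vectors is a \emph{positive circuit} if it satisfies exactly one linear relation up to scalars, and all coefficients of this relation can be taken positive. We consider two situations.

\begin{itemize}
\item[(B)] We are given a projective fan $\Sigma$, and $y\in I$ which is not a vertex and has $b_y\neq0$. Write $b_y=\sum_{i\in\tau}c_ib_i$ with $\tau\in\Sigma$ and $c_i>0$. Put $C=\tau\cup\{y\}$. Let
$$
\Sigma^+=\{\sigma\in\Sigma\mid\tau\not\subset\sigma\}\cup
\{\sigma\cup\{y\}\mid\tau\not\subset\sigma,\ \sigma\cup\tau\in\Sigma\}
$$
be the star subdivision at $b_y$. It is again projective \cite[\S11.1]{CLS}. We call $\X_{\Sigma^+}$ a \emph{weighted blow up} of $\X_\Sigma$, of \emph{discrepancy} $h_\Sigma(b_y)-1$.
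\item[(F)] We are given $\tau\subset I$ such that $(b_i)_{i\in\tau}$ is a positive circuit. Put $C=\tau$.
\end{itemize}

In both cases there is a unique relation supported on $C$, up to scalars, and it is rational. By \eqref{eq:gale} it gives a surjection $\lambda\colon A\to\Z$ with
$$
\lambda(\chi_i)=-a_i<0\quad(i\in\tau),\qquad \lambda(\chi_i)=0\quad(i\notin C).
$$
Put $a=\sum_{i\in\tau}a_i$. In case (B) put $r=\lambda(\chi_y)>0$, so that $h_\Sigma(b_y)=a/r$. In case (F) put $r=0$.

The set $I'=I\setminus C$, the group $A'=\ker\lambda$ and the $\chi_i$ $(i\in I')$ form a toric datum, because a linear form on $A\otimes\Q$ which kills these $\chi_i$ is a multiple of $\lambda$. Its vector space is $V'=V/\sum_{i\in C}\R b_i$, and its vectors are the images of the $b_i$.

In case (B), the link $\Sigma'=\{\sigma'\subset I'\mid\sigma'\cup\tau\in\Sigma\}$ is a fan for this datum. In case (F), we assume that a projective fan $\Sigma'$ for this datum is given, and put
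$$
\Sigma^+=\{\sigma\cup\sigma'\mid\sigma\subsetneq\tau,\ \sigma'\in\Sigma'\}.
$$
This is a fan. It is projective: to the pull-back of a strictly convex support function of $\Sigma'$, add a small positive multiple of the piecewise linear function which is $1$ on the $b_i$ with $i\in\tau$ and $0$ on the other vertices.

In both cases we write $\X^+=\X_{\Sigma^+}$ and $\cZ=\X_{\Sigma'}$, and call $\cZ$ the \emph{center}. In case (B) it has dimension $\dim V-|\tau|$. We put $\X^-=\X_\Sigma$ in case (B), and $\X^-=\emptyset$ in case (F).

\subsection{The stack on the wall}\label{sec:wallstack}

In case (B), for $\sigma\in\Sigma$ put $\hat\sigma=\sigma\cup\{y\}$ if $\tau\subset\sigma$, and $\hat\sigma=\sigma$ otherwise. In case (F), for $\sigma\in\Sigma'$ put $\hat\sigma=\sigma\cup\tau$. Define
$$
\widehat U=\bigcup_\sigma U_{\hat\sigma},\qquad \fX=[\widehat U/G].
$$
The open subset $\C^C\times U_{\Sigma'}$ of $\widehat U$ contains
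$$
Z=\{0\}\times U_{\Sigma'},\qquad
Z^-=\C^\tau\times U_{\Sigma'},\qquad
Z^+=\C^{C\setminus\tau}\times U_{\Sigma'}.
$$
These are closed in $\widehat U$. Namely, $Z^+$ is defined by $z_i=0$ $(i\in\tau)$, while $Z^-$ is the divisor $z_y=0$ in case (B) and is all of $\widehat U$ in case (F). The definitions give
$$
\X^\pm=[(\widehat U\setminus Z^\pm)/G].
$$

Put $Y=Y_\Sigma$ in case (B), and $Y=Y_{\Sigma'}$ in case (F).

\begin{lem}
There is a good quotient $p\colon\widehat U\to Y$, for which $U_{\hat\sigma}$ is the inverse image of the affine chart of $\sigma$.
\end{lem}

\begin{proof}
The invariant functions on $U_{\hat\sigma}$ are spanned by the monomials $z^u$ with $u\in M$ and $u_i\ge0$ for $i\in\hat\sigma$. In case (B) the condition on $u_y$, when present, follows from $u_y=\sum_\tau c_iu_i$. In case (F) the relation $\sum_\tau a_iu_i=0$ forces $u_i=0$ on $\tau$. So $U_{\hat\sigma}/\!/G$ is the chart of $\sigma$.

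For $\sigma_1\subset\sigma$, take such a $u$ which is zero on $\sigma_1$ and positive on $\sigma\setminus\sigma_1$. The locus $z^u\ne0$ in $U_{\hat\sigma}$ is $U_{\hat\sigma_1}$. Since $\sigma\mapsto\hat\sigma$ commutes with intersections, the affine quotients glue as stated.
\end{proof}

Hence taking invariants gives an exact functor $p_*\colon\Coh\fX\to\Coh Y$, and $\RG(\fX,E)=\RG(Y,p_*E)$. Since $\widehat U$ is smooth and $Y$ is projective, $\bigoplus_d\Hom^d(E,E')$ is finite dimensional for all $E,E'\in D^b(\fX)$.

Fix an ample line bundle $H$ on $Y$. We write $E\tw m$ for the tensor product of $E$ with the pull-back of $H^{\otimes m}$. For $E\in D^b(\fX)$ and $m\gg0$, Serre vanishing gives
\begin{equation}\label{eq:serre}
H^d(\fX,E\tw m)=H^0\bigl(Y,p_*\mathcal H^d(E)\otimes H^{\otimes m}\bigr).
\end{equation}
In particular $H^{>0}(F\tw m)=0$ for a coherent sheaf $F$ on $\fX$ and $m\gg0$. The same vanishing holds on $\X^-$ and on $\cZ$, whose coarse spaces are closed subvarieties of $Y$.

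\section{Derived categories across a wall}\label{sec:windows}

We keep the notation of \S\ref{sec:walls} and \S\ref{sec:wallstack}.

\subsection{Weights and windows}

This subsection is a special case of the theory of windows \cite{Se,HL,BFK}, and the resulting semiorthogonal decompositions go back to \cite{Ka}. We include the short proofs.

Fix $\theta\in A$ with $\lambda(\theta)=1$. The coordinate rings of the charts of $Z$ are graded by $A'$. Therefore $D^b([Z/G])$ is the orthogonal direct sum of the categories $D^b(\cZ)\otimes\mo(j\theta)$, $j\in\Z$. For an object $E$ on $\fX$ or on $[Z^\pm/G]$, write
$$
E|_Z=\bigoplus_jE_j\otimes\mo(j\theta),\qquad E_j\in D^b(\cZ).
$$
The \emph{weights} of $E$ are the $j$ with $E_j\ne0$. The only weight of $\mo(\chi)\tw m$ is $\lambda(\chi)$. Let $\W_k\subset D^b(\fX)$ be the thick subcategory of objects whose weights $j$ satisfy $0\le j\le k$.

\begin{lem}\label{lem:weight}
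Let $E\in D^b([Z^-/G])$ have non-negative weights, or let $E\in D^b([Z^+/G])$ have non-positive weights. Then restriction to $Z$ gives $\RG(E)\cong\RG(\cZ,E_0)$.
\end{lem}

\begin{proof}
We treat $Z^-$; the other case differs only in signs. Let $\mathfrak a$ be the ideal of $Z$ in $Z^-$. The sheaf $\mathfrak a^l/\mathfrak a^{l+1}$ is a sum of sheaves $\mo_Z(-\chi)$, where $\chi$ is the degree of a product of $l$ variables $z_i$ with $i\in\tau$. Their weights are at least $l$. Hence $\RG(E\otimes\mathfrak a^l/\mathfrak a^{l+1})=0$ for $l\ge1$.

On each chart $\C^\tau\times U_{\sigma'}$, represent $E$ by a bounded complex of finitely generated graded projective modules. The function $\lambda$ is bounded above on the degrees occurring in this complex. Multiplication by $\mathfrak a^l$ lowers the bound by at least $l$. So for $l\gg0$ the complex $E\otimes\mathfrak a^l$ has no part of degree $0$ on any chart, and \v Cech cohomology gives $\RG(E\otimes\mathfrak a^l)=0$. It follows that $\RG(E\otimes\mathfrak a)=0$.
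\end{proof}

\begin{lem}\label{lem:window}
Restriction gives equivalences $\W_{a-1}\cong D^b(\X^+)$ and $\W_{r-1}\cong D^b(\X^-)$.
\end{lem}

\begin{proof}
Take $E,E'\in\W_{a-1}$. The weights of $K=E^\vee\otimes E'$ are at most $a-1$. The only non-zero local cohomology sheaf of $\mo_{\widehat U}$ along $Z^+$ has an exhaustive increasing filtration whose quotients are sums of the sheaves
$$
\mo_{Z^+}\Bigl(\sum_{i\in\tau}l_i\chi_i\Bigr),\qquad l_i\ge1.
$$
These have weights at most $-a$. By Lemma \ref{lem:weight}, $\RG_{Z^+}(\fX,K)=0$. Thus restriction to $\X^+$ is fully faithful on $\W_{a-1}$.

The essential image is thick, since $\W_{a-1}$ is idempotent complete. It contains $\mo(\chi)$ for $0\le\lambda(\chi)<a$. The Koszul complex of the $z_i$ $(i\in\tau)$, twisted by any $\mo(\chi)$, is exact on $\X^+$. Its two end terms are line bundles of weights $\lambda(\chi)$ and $\lambda(\chi)+a$, and all other terms have weights strictly between these. By ascending and descending induction on the weight, the image contains every $\mo(\chi)$. So it is $D^b(\X^+)$.

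In case (B), the same argument applies to $\X^-$. The sheaves $\mo_{Z^-}(l\chi_y)$ with $l\ge1$ have weights at least $r$, and $\mo(\chi_y)$ is trivial on $\X^-$. In case (F), every orbit closure meets $Z$, so $\W_{-1}=0$.
\end{proof}

\begin{lem}\label{lem:adjoint}
Let $k\ge r$. The functor $q\colon\W_k\to D^b(\cZ)$, $E\mapsto E_k$, has kernel $\W_{k-1}$. It has a right adjoint $\rho$ which takes sheaves to sheaves, and the counit $q\rho\to\mathrm{id}$ is an isomorphism.
\end{lem}

\begin{proof}
The statement on the kernel is the definition of $\W_{k-1}$. Let $\iota\colon[Z^-/G]\to\fX$ be the inclusion and $\pi\colon[Z^-/G]\to\cZ$ the flat projection. Put
$$
\rho(F)=\iota_*\bigl(\pi^*F\otimes\mo(k\theta)\bigr).
$$
In case (F), $\iota$ is the identity. In case (B), it is the inclusion of a divisor whose conormal bundle has weight $-r$. In both cases the weights of $\rho(F)$ lie in $\{k,k-r\}$, and $\rho(F)_k=F$.

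For $E\in\W_k$, the object $\iota^*E^\vee\otimes\pi^*F\otimes\mo(k\theta)$ has non-negative weights, and its part of weight $0$ is $(E_k)^\vee\otimes F$. Lemma \ref{lem:weight} shows that $q$ induces $\Hom(E,\rho F)\cong\Hom(E_k,F)$.
\end{proof}

\subsection{A test for local freeness}

An object $E\in D^b(\fX)$ is a vector bundle if and only if $E$ and $E^\vee$ both lie in $D^{\le0}$, because then all its derived fibers are concentrated in degree $0$. For an object of a window, this can be tested using only line bundles of the same window.

\begin{lem}\label{lem:test}
Let $k\ge\max(r-1,0)$ and $E\in\W_k$. Below, $\chi$ runs over the elements of $A$ with $0\le\lambda(\chi)\le k$, and the lower bound for $m$ may depend on $\chi$.
\begin{enumerate}
\item[(i)] If $\Hom^{>0}(\mo(\chi)\tw{-m},E)=0$ for all $\chi$ and $m\gg0$, then $E\in D^{\le0}$.
\item[(ii)] If $\Hom^{>0}(E,\mo(\chi)\tw{m})=0$ for all $\chi$ and $m\gg0$, then $E^\vee\in D^{\le0}$.
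\end{enumerate}
\end{lem}

\begin{proof}
Part (ii) follows by applying (i) to $E^\vee\otimes\mo(k\theta)\in\W_k$.

For (i), suppose that the top cohomology sheaf $\mathcal H$ of $E$ lies in degree $d>0$. By \eqref{eq:serre} and the ampleness of $H$,
\begin{equation}\label{eq:zero}
p_*(\mathcal H\otimes\mo(-\chi))=0\qquad\text{whenever }0\le\lambda(\chi)\le k.
\end{equation}
Choose a chart $U_{\hat\sigma}$ which meets the support of $\mathcal H$, and a point $x$ of the support whose orbit is closed in this chart. The fiber $\mathcal H\otimes\C(x)$ is the $d$-th cohomology of the derived fiber of $E$ at $x$. It is a non-zero representation of the stabilizer $G_x$. Characters of $G_x$ extend to $G$, so this representation contains the fiber of some $\mo(\chi)$.

We claim that $\chi$ can be chosen with $0\le\lambda(\chi)\le k$. If $x\in Z^-$, the closure of its orbit in the chart meets $Z$, and hence $x\in Z$. Then $\lambda(\chi)$ is a weight of $E$, which proves the claim. If $x\notin Z^-$, we are in case (B) and $z_y(x)\neq0$. Then $\chi_y$ is trivial on $G_x$. Adding a multiple of $\chi_y$ to $\chi$, we get $0\le\lambda(\chi)\le r-1\le k$.

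The orbit of $x$ is closed in an affine chart, and $G$ is linearly reductive. So the invariant sections of $\mathcal H\otimes\mo(-\chi)$ on the chart surject onto the $G_x$-invariants of its fiber at $x$. These are non-zero, contradicting \eqref{eq:zero}.
\end{proof}

\section{Weighted blow ups and tilting bundles}\label{sec:tilting}

\subsection{Gluing}

The next lemma is a form of the gluing of silting objects \cite{LVY,IY}. Removing extensions by universal cones was used to construct tilting bundles in \cite{HP2}. Property (iii) is what we shall combine with Lemma \ref{lem:test}.

\begin{lem}\label{lem:glue}
Let $\mathcal T$ be an idempotent complete $\C$-linear triangulated category in which $\bigoplus_d\Hom^d(E,E')$ is always finite dimensional, and which is a full subcategory of a derived category. Let $q\colon\mathcal T\to\mathcal Q$ be an exact functor with a right adjoint $\rho$ such that the counit is an isomorphism. Suppose that $T$ generates $\ker q$ and $F$ generates $\mathcal Q$, with
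$$
\Hom^d(T,T)=0\quad(d\ne0),\qquad \Hom^{>0}(F,F)=0.
$$
Then there is $P\in\mathcal T$ with the following properties.
\begin{enumerate}
\item[(i)] $P$ is an iterated extension of $\rho F$ and objects $T[d]$ with $d\ge0$.
\item[(ii)] $T\oplus P$ generates $\mathcal T$, and $\Hom^{>0}(T\oplus P,T\oplus P)=0$.
\item[(iii)] If $E\in\mathcal T$ satisfies $\Hom^{>0}(T,E)=0$ and $\Hom^{>0}(F,qE)=0$, then $\Hom^{>0}(P,E)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $P_0=\rho F$. If $\Hom^{>0}(P_j,T)\ne0$, let $d\ge1$ be the largest degree which occurs. A basis of $\Hom^d(P_j,T)$ gives a triangle
$$
T^{\oplus l}[d-1]\to P_{j+1}\to P_j\to T^{\oplus l}[d].
$$
Applying $\Hom(-,T)$, we find $\Hom^e(P_{j+1},T)=0$ for $e\ge d$. After finitely many steps we reach an object $P$ satisfying (i), with $qP\cong F$ and $\Hom^{>0}(P,T)=0$. By adjunction, $T$ has no morphisms of any degree to the image of $\rho$. So (i) also gives $\Hom^{>0}(T,P)=0$.

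Every $E\in\mathcal T$ fits into a triangle
\begin{equation}\label{eq:triangle}
E'\to E\to\rho qE\to E'[1],\qquad E'\in\ker q.
\end{equation}
The thick subcategory generated by $T\oplus P$ contains $\ker q$ and $\rho F$, hence the image of $\rho$. By \eqref{eq:triangle} it is $\mathcal T$.

Let $E$ be as in (iii). Then
$$
\Hom^{>0}(P,\rho qE)=\Hom^{>0}(F,qE)=0,\qquad
\Hom^{>0}(T,E')=\Hom^{>0}(T,E)=0.
$$
The assumptions on $T$ identify $\ker q$ with the homotopy category $K^b(\add T)$, that is, with that of bounded complexes of finitely generated projective $\End(T)$-modules. The complex corresponding to $E'$ has no cohomology in positive degrees. It is therefore homotopy equivalent to a complex with no terms in positive degrees. Thus $E'$ is an iterated extension of direct summands of objects $T[d]$ with $d\ge0$, and so $\Hom^{>0}(P,E')=0$. Now \eqref{eq:triangle} gives (iii).

Finally, (iii) applied to $E=P$ gives $\Hom^{>0}(P,P)=0$, which completes (ii).
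\end{proof}

\subsection{Crossing a wall}

\begin{thm}\label{thm:wall}
In the situation of \S\ref{sec:walls}, suppose that the center $\cZ$ has a tilting bundle. In case {\rm(B)}, suppose also that $\X_\Sigma$ has a tilting bundle and that $h_\Sigma(b_y)\ge1$. Then $\X_{\Sigma^+}$ has a tilting bundle.
\end{thm}

\begin{proof}
We show by induction that, for every $k\ge r-1$, the category $\W_k$ is generated by a vector bundle $T^{(k)}$ on $\fX$ with $\Hom^{>0}(T^{(k)},T^{(k)})=0$. We have $a\ge r$ in both cases. So by Lemma \ref{lem:window}, the restriction of $T^{(a-1)}$ to $\X^+$ will be a tilting bundle.

Let $k=r-1$. In case (F), take $T^{(k)}=0$. In case (B), let $T^{(k)}\in\W_{r-1}$ correspond to a tilting bundle on $\X^-$ under Lemma \ref{lem:window}. The groups in Lemma \ref{lem:test} are groups of morphisms in $\W_{r-1}$, so they can be computed on $\X^-$. There they vanish for $m\gg0$ by Serre vanishing. Hence $T^{(k)}$ is a vector bundle on $\fX$.

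Let $k\ge r$. Apply Lemma \ref{lem:glue} to the functor $q\colon\W_k\to D^b(\cZ)$ of Lemma \ref{lem:adjoint}, with $T=T^{(k-1)}$ and with $F$ a tilting bundle on $\cZ$. It is enough to show that the resulting object $P$ is a vector bundle, for then we can take $T^{(k)}=T\oplus P$.

Since $\rho F$ and $T$ are sheaves, Lemma \ref{lem:glue}(i) gives $P\in D^{\le0}$. Next let $E=\mo(\chi)\tw m$ with $0\le\lambda(\chi)\le k$. Then $qE=0$ if $\lambda(\chi)<k$, and $qE=\mo_{\cZ}(\chi-k\theta)\tw m$ otherwise. Since $T$ and $F$ are vector bundles, Serre vanishing on $\fX$ and on $\cZ$ gives
$$
\Hom^{>0}(T,E)=0,\qquad\Hom^{>0}(F,qE)=0\qquad(m\gg0).
$$
By Lemma \ref{lem:glue}(iii), $\Hom^{>0}(P,E)=0$. Lemma \ref{lem:test}(ii) now gives $P^\vee\in D^{\le0}$. Thus $P$ is a vector bundle.
\end{proof}

\section{Choosing the fan}\label{sec:fans}

Fix a toric datum and a subset $J\subset I$. We assume that the $b_j$ $(j\in J)$ are non-zero, lie on distinct rays, and span $V$ as a cone.

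\subsection{Split fans}

Let $\tau_1,\dots,\tau_l$ be disjoint subsets of $J$. Let $V_t$ be the span of the $b_i$ with $i\in\tau_1\cup\dots\cup\tau_t$, and $V_0=0$. Suppose that $V_l=V$, and that for each $t$ the images of $(b_i)_{i\in\tau_t}$ in $V_t/V_{t-1}$ form a positive circuit. Then
$$
\Sigma=\{\sigma_1\cup\dots\cup\sigma_l\mid\sigma_t\subsetneq\tau_t\}
$$
is obtained from the zero dimensional fan by applying the construction (F) $l$ times. In particular it is a projective fan. We call it a \emph{split fan} with \emph{blocks} $\tau_t$; compare the splitting fans of \cite{Bat}. Theorem \ref{thm:wall} gives the following.

\begin{cor}\label{cor:split}
If $\Sigma$ is a split fan, then $\X_\Sigma$ has a tilting bundle.
\end{cor}

\begin{lem}\label{lem:start}
There is a split fan $\Sigma$ with vertices in $J$ such that $h_\Sigma(b_j)\ge1$ for all $j\in J$.
\end{lem}

\begin{proof}
A family of non-zero vectors which spans a non-zero space as a cone satisfies a non-zero relation with non-negative coefficients. Such a relation of minimal support gives a positive circuit. Divide by the span of this circuit, discard the vectors which become zero, and repeat. This produces a split fan.

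Fix a volume form on $V$, and choose a split fan $\Sigma$ which minimizes
$$
w(\Sigma)=\sum_{\sigma\in\Sigma\text{ maximal}}\bigl|\det(b_i)_{i\in\sigma}\bigr|.
$$
The determinants are block triangular. So, up to a constant depending only on the flag $(V_t)$ and on volume forms on its quotients, $w(\Sigma)$ is the product of the volumes of the sets $\{h\le1\}$ for the fans induced on the spaces $V_t/V_{t-1}$. The same formula holds for a split fan whose flag refines $(V_t)$.

Suppose that $h_\Sigma(b_j)<1$ for some $j\in J$. Then $j$ is not a vertex. Write $b_j=\sum c_ib_i$ in $\Sigma$, and let $t$ be the largest index such that $c_i>0$ for some $i\in\tau_t$. We use bars for images in $W=V_t/V_{t-1}$. We have
$$
\bar b_j=\sum_{i\in\tau_t}c_i\bar b_i,\qquad
\sum_{i\in\tau_t}c_i<1,\qquad
\sum_{i\in\tau_t}a_i\bar b_i=0,
$$
where all $a_i>0$, all $c_i\ge0$, some $c_i$ is positive and some $c_i$ is zero. Put
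$$
u=\min\{a_i/c_i\mid i\in\tau_t,\ c_i>0\},\qquad
\tau''=\{i\in\tau_t\mid a_i=uc_i\},\qquad
\tau'=\{j\}\cup(\tau_t\setminus\tau'').
$$
Then $\tau''$ is a non-empty proper subset of $\tau_t$, and
$$
u\,\bar b_j+\sum_{i\in\tau_t\setminus\tau''}(a_i-uc_i)\,\bar b_i=0
$$
has positive coefficients. The $\bar b_i$ with $i\in\tau_t\setminus\tau''$ are linearly independent. Hence $\tau'$ gives a positive circuit in $W$, and its span $W'$ has codimension $|\tau''|-1$.

If $|\tau''|=1$, replace the block $\tau_t$ by $\tau'$. If $|\tau''|\ge2$, the vectors indexed by $\tau''$ span $W/W'$ and satisfy a positive relation there, so they form a positive circuit. In this case replace $\tau_t$ by the two blocks $\tau',\tau''$. Either way we get a new split fan, whose flag refines the old one. Only the factor of $w$ which belongs to $W$ has changed.

The old set $\{h\le1\}$ in $W$ is the simplex $B$ with vertices $\bar b_i$ $(i\in\tau_t)$. Both $0$ and $\bar b_j$ are interior points of $B$. The new set is a finite union of simplices with vertices in $B$, so it is a closed subset of $B$. For small $\varepsilon>0$ it misses the interior point $(1+\varepsilon)\bar b_j$, whose new height is $1+\varepsilon$. So its volume is smaller than that of $B$. This contradicts the choice of $\Sigma$.
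\end{proof}

\subsection{Inserting the remaining rays}

\begin{prop}\label{prop:tower}
There is a sequence of projective fans $\Sigma_0,\dots,\Sigma_e$ such that:
\begin{enumerate}
\item[(i)] $\Sigma_0$ is split, and the set of vertices of $\Sigma_e$ is $J$;
\item[(ii)] each $\Sigma_{t+1}$ is the star subdivision of $\Sigma_t$ at a vector $b_y$, $y\in J$, with $h_{\Sigma_t}(b_y)\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $\Sigma_0$ from Lemma \ref{lem:start}. Suppose that we have reached a projective fan $\Sigma$ with $h_\Sigma(b_j)\ge1$ for all $j\in J$, and that some element of $J$ is not yet a vertex. Among these elements choose $y$ for which $\mu=h_\Sigma(b_y)$ is least. Let $\Sigma^+$ be the star subdivision at $b_y$. It suffices to prove that $h_{\Sigma^+}(b_j)\ge1$ for each $j\in J$ which is not a vertex of $\Sigma^+$.

Write $b_j=c\,b_y+\sum_{i\in\sigma}c_ib_i$ in $\Sigma^+$, with $y\notin\sigma$ and $c\ge0$. If $c>0$, then $b_y$ and the $b_i$ $(i\in\sigma)$ lie in a common cone of $\Sigma$, on which $h_\Sigma$ is linear. If $c=0$, then $\sigma\in\Sigma$. In either case, the minimality of $\mu$ and the inequality $\mu\ge1$ give
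$$
\mu\le h_\Sigma(b_j)=c\mu+\sum_{i\in\sigma}c_i
\le\mu\Bigl(c+\sum_{i\in\sigma}c_i\Bigr)=\mu\,h_{\Sigma^+}(b_j).\qedhere
$$
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

We first treat the stacks which will occur as centers.

\begin{lem}\label{lem:surface}
For every toric datum with $\dim V\le2$ and every fan $\Sigma$, the stack $\X_\Sigma$ has a tilting bundle.
\end{lem}

\begin{proof}
If $\dim V\le1$, then $\Sigma$ is split. Let $\dim V=2$, and apply Proposition \ref{prop:tower} to the set $J$ of vertices of $\Sigma$. A complete two dimensional fan is determined by its rays, so $\Sigma_e=\Sigma$. Each inserted vector lies in the interior of a two dimensional cone, so each center has dimension zero. Corollary \ref{cor:split} and Theorem \ref{thm:wall} give the result.
\end{proof}

\begin{thm}\label{thm:main}
Let $(\Delta,\beta)$ be a stacky fan with $\Delta$ complete of dimension $n$. Assume that no ray of $\Delta$ lies in the cone spanned by at most $n-3$ other rays. Then there is a projective simplicial fan $\Delta^*$ with the same rays such that the toric DM stack associated to $(\Delta^*,\beta)$ has a tilting bundle.
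\end{thm}

\begin{proof}
Take the toric datum of $\beta$ as in \S\ref{sec:def}, and apply Proposition \ref{prop:tower} with $J=I$. By Corollary \ref{cor:split}, $\X_{\Sigma_0}$ has a tilting bundle.

Suppose that $\X_{\Sigma_t}$ has one. The next vector $b_y$ has height at least $1$, and lies in the relative interior of the cone of some $\tau\in\Sigma_t$. The assumption on the rays gives $|\tau|\ge n-2$. So the center has dimension $n-|\tau|\le2$, and it has a tilting bundle by Lemma \ref{lem:surface}. By Theorem \ref{thm:wall}, $\X_{\Sigma_{t+1}}$ has a tilting bundle.

Take $\Delta^*=\Sigma_e$. Every element of $I$ is a vertex of this fan, so $\X_{\Sigma_e}$ is the stack associated to $(\Delta^*,\beta)$.
\end{proof}

Both $U_\Delta$ and $U_{\Delta^*}$ contain all points with at most one vanishing coordinate. So the two stacks are isomorphic in codimension one. The proof used only the vectors $b_i$, and not the cones of $\Delta$. Taking the $b_i$ to be the primitive generators of the rays of an arbitrary complete fan, we obtain the following.

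\begin{cor}
Every complete normal toric variety of dimension at most four is isomorphic in codimension one to a projective $\Q$-factorial toric variety whose canonical stack has a tilting bundle.
\end{cor}

\begin{rem}\label{rem:five}
The assumption on the rays was used only to find tilting bundles on the centers, which always have codimension at least two. So if all the stacks $\X_\Sigma$ with $\Sigma$ projective of dimension at most $d$ have tilting bundles, then the assumption can be dropped for $n\le d+2$. We cannot apply Theorem \ref{thm:main} inductively, because we are not free to modify a center. The sequence of subdivisions induced on a center may also have negative discrepancies; see Example (2) below.
\end{rem}

\begin{rem}\label{rem:flip}
To return from $\X^*$ to a projective $\X$, one would have to cross flipping walls. The induction in Theorem \ref{thm:wall} starts from the fact that a vector bundle on $\X^-$ extends to a vector bundle in the window. This used the ampleness of $H$ on the coarse space of $\X^-$, which fails for a flip.
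\end{rem}

\section{Examples}\label{sec:examples}

We write $e_1,\dots,e_n$ for the standard basis of $N=\Z^n$, and $e_0=-\sum_{i=1}^ne_i$.

(1) Let $n=3$, and take the vectors $e_0,\dots,e_3$, $v=(2,1,1)$ and $v'=(1,2,2)$. Over the split fan of $\PP^3$, the heights of $v$ and $v'$ are $4$ and $5$. So we insert $v$ first. The two relations are
$$
v=2e_1+e_2+e_3,\qquad 2v'=v+3e_2+3e_3.
$$
Thus $(r,a)=(1,4)$ and $(2,7)$, and both centers are points. The second relation has non-integral weights, so the contraction of coarse spaces does not lift to a toric morphism of the stacks. Starting from Beilinson's four line bundles, the proof of Theorem \ref{thm:wall} adds three vector bundles and then five more. The total of twelve agrees with the sum $6\cdot1+3+3$ of the absolute determinants of the eight maximal cones.

(2) Let $n=5$, and take the vectors $e_0,\dots,e_5$ together with
$$
v=(1,1,3,3,4),\qquad v'=(10,10,1,1,1),\qquad v''=(20,21,0,0,0).
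$$
Starting from $\PP^5$, Proposition \ref{prop:tower} inserts $v,v',v''$ in this order, at heights $12$, $81/4$ and $41$. The vector $v''$ lies in the cone of $e_1$ and $e_2$, so the assumption of Theorem \ref{thm:main} fails and the last center is a threefold. Its fan is obtained from that of $\PP^3$ by inserting $(3,3,4)$ and then
$$
(1,1,1)=\tfrac14(3,3,4)+\tfrac14(1,0,0)+\tfrac14(0,1,0).
$$
This vector has height $3/4$, so Theorem \ref{thm:wall} does not apply to the induced sequence.

\begin{thebibliography}{HHL}
\bibitem[Ba]{Ba} P.~Bakhtary, Tilting bundles on blowups along smooth centers, arXiv:2612.43269.
\bibitem[B+]{B+} M.~Ballard, C.~Berkesch, M.~Brown, L.~Cranton Heller, D.~Erman, D.~Favero, S.~Ganatra, A.~Hanlon, J.~Huang, King's conjecture and the Cox category, arXiv:2501.00130.
\bibitem[BFK]{BFK} M.~Ballard, D.~Favero, L.~Katzarkov, Variation of geometric invariant theory quotients and derived categories, J. Reine Angew. Math. 746 (2019).
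\bibitem[Bat]{Bat} V.~Batyrev, On the classification of smooth projective toric varieties, Tohoku Math. J. 43 (1991).
\bibitem[BCS]{BCS} L.~Borisov, L.~Chen, G.~Smith, The orbifold Chow ring of toric Deligne--Mumford stacks, J. Amer. Math. Soc. 18 (2005).
\bibitem[BHu]{BHu} L.~Borisov, Z.~Hua, On the conjecture of King for smooth toric Deligne--Mumford stacks, Adv. Math. 221 (2009).
\bibitem[CLS]{CLS} D.~Cox, J.~Little, H.~Schenck, Toric varieties, Grad. Stud. Math. 124, Amer. Math. Soc., 2011.
\bibitem[Ef]{Ef} A.~Efimov, Maximal lengths of exceptional collections of line bundles, J. London Math. Soc. 90 (2014).
\bibitem[FH]{FH} D.~Favero, J.~Huang, Rouquier dimension is Krull dimension for normal toric varieties, Eur. J. Math. 9 (2023).
\bibitem[HL]{HL} D.~Halpern-Leistner, The derived category of a GIT quotient, J. Amer. Math. Soc. 28 (2015).
\bibitem[HHL]{HHL} A.~Hanlon, J.~Hicks, O.~Lazarev, Resolutions of toric subvarieties by line bundles and applications, Forum Math. Pi 12 (2024).
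\bibitem[HP1]{HP1} L.~Hille, M.~Perling, A counterexample to King's conjecture, Compos. Math. 142 (2006).
\bibitem[HP2]{HP2} L.~Hille, M.~Perling, Tilting bundles on rational surfaces and quasi-hereditary algebras, Ann. Inst. Fourier 64 (2014).
\bibitem[IY]{IY} O.~Iyama, D.~Yang, Silting reduction and Calabi--Yau reduction of triangulated categories, Trans. Amer. Math. Soc. 370 (2018).
\bibitem[Ka]{Ka} Y.~Kawamata, Derived categories of toric varieties, Michigan Math. J. 54 (2006).
\bibitem[Ki]{Ki} A.~King, Tilting bundles on some rational surfaces, preprint, 1997.
\bibitem[LVY]{LVY} Q.~Liu, J.~Vit\'oria, D.~Yang, Glueing silting objects, arXiv:1206.4882.
\bibitem[OU]{OU} R.~Ohkawa, H.~Uehara, Frobenius morphisms and derived categories on two dimensional toric Deligne--Mumford stacks, Adv. Math. 244 (2013).
\bibitem[PN]{PN} N.~Prabhu-Naik, Tilting bundles on toric Fano fourfolds, J. Algebra 471 (2017).
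\bibitem[Se]{Se} E.~Segal, Equivalences between GIT quotients of Landau--Ginzburg B-models, Comm. Math. Phys. 304 (2011).
\bibitem[Ue]{Ue} H.~Uehara, Exceptional collections on toric Fano threefolds and birational geometry, Internat. J. Math. 25 (2014).
\end{thebibliography}

\end{document}
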